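\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\liploc}{\mathrm{Lip}_{\mathrm{loc}}}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Short proofs that BV and Sobolev functions on metric spaces\\
have the same boundary values
\footnote{{\it Keywords}: boundary trace, bounded variation, Newton-Sobolev
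space, Haj\l asz-Sobolev space, coarea formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lahti, Li, and Wang proved that on any open subset of a complete doubling metric
space with a Poincar\'e inequality, the boundary values of a BV function are
attained by a locally Lipschitz Newton-Sobolev function. We give a short proof
that keeps the sharp energy bound and yields a rate of convergence. We also give
short proofs of their companion theorems on $L^q$, SBV, and Haj\l asz-Sobolev
approximation, using no fine potential theory and no maximal theorem.
\end{abstract}

\section{Introduction}

A function $u$ on an open subset $\Om$ of a metric measure space $(X,d,\mu)$ has
the trace $Tu(x)\in\R$ at a point $x\in\partial\Om$ if
\[
\lim_{r\to0^+}\fint_{B(x,r)\cap\Om}|u-Tu(x)|\,d\mu=0 .
\]
Under regularity assumptions on $\Om$, traces of BV functions were constructed in
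\cite{LS}, and the trace space was identified in \cite{MSS}. On a general open
set traces may fail to exist. Lahti, Li, and Wang \cite{LLW} showed that a BV
function can still be replaced by a more regular function in such a way that the
difference has zero trace. The purpose of this note is to give simpler proofs of
their theorems.

Throughout, $X$ is complete, $\mu$ is doubling with homogeneous dimension $s>1$,
a $(1,1)$-Poincar\'e inequality holds, and $\Om\subset X$ is open and nonempty.
The definitions are in Section \ref{sec:prelim}. The main theorem is
\cite[Theorem 1.2]{LLW}, which we prove in the stronger form of
\cite[Theorem 3.7]{LLW}.

\begin{theorem}\label{thm:lip}
Let $u\in L^1_{\loc}(\Om)$ with $\|Du\|(\Om)<\infty$, let $q=s/(s-1)$, and let
$\eps>0$. There is $v\in\liploc(\Om)$ with
\begin{equation}\label{eq:interior}
\|v-u\|_{L^1(\Om)}+\|v-u\|_{L^q(\Om)}<\eps,\qquad
\int_\Om g_v\,d\mu<\|Du\|(\Om)+\eps,
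\end{equation}
and
\begin{equation}\label{eq:boundary}
\fint_{B(x,r)\cap\Om}|v-u|^q\,d\mu\le\eps^q\,r
\qquad\text{for all }x\in\partial\Om\text{ and }0<r\le1.
\end{equation}
In particular, $v\in N^{1,1}(\Om)$ if $u\in\BV(\Om)$.
\end{theorem}

Larger exponents are possible if $v$ is allowed to be less regular. The next two
statements contain \cite[Theorems 1.3 and 3.9]{LLW} and
\cite[Theorem 1.4]{LLW}, respectively. We write
$\Om(r):=\{x\in\Om:\dist(x,X\setminus\Om)>r\}$.

\begin{theorem}\label{thm:q}
Let $u\in L^1_{\loc}(\Om)$ with $\|Du\|(\Om)<\infty$. For every $1\le q<\infty$
and $\eps>0$, some $v\in N^{1,1}_{\loc}(\Om)$ satisfies \eqref{eq:interior} and
\eqref{eq:boundary}.
\end{theorem}

\begin{theorem}\label{thm:sbv}
For every $u\in\BV(\Om)$ and $\eps>0$ there is $v\in\SBV(\Om)$ with
$\cH(S_v)<\eps$, $\|v-u\|_{L^1(\Om)}<\eps$, $\|Dv\|(\Om)<\|Du\|(\Om)+\eps$, and
\[
\lim_{r\to0^+}\|v-u\|_{L^\infty(\Om\setminus\Om(r))}=0 .
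\]
\end{theorem}

Fix any measure on $\partial\Om$. A Banach function space $\mathbb Y$ on
$\partial\Om$ is called the trace space of a function space $\mathbb X$ on $\Om$
if every $u\in\mathbb X$ has a trace almost everywhere and
$T\colon\mathbb X\to\mathbb Y$ is bounded and onto. Theorem \ref{thm:lip} gives
\cite[Corollary 1.5]{LLW}:

\begin{corollary}\label{cor:trace}
A space is the trace space of $\BV(\Om)$ if and only if it is the trace space of
$N^{1,1}(\Om)$.
\end{corollary}

As in \cite{LLW}, the function in Theorem \ref{thm:lip} is glued from local
approximations by a partition of unity. This scheme is due to Meyers and Serrin
\cite{MS}; for Euclidean BV functions see \cite{AG} and
\cite[Theorem 1.17 and Remark 1.18]{Giu}. Its closest metric versions are
\cite[Section 3]{L1}, \cite[Lemma 3.3]{LLW}, and the smoothing operator of
Caputo, Koivu, and Rajala \cite[Proposition 4.1]{CKR}; see also \cite{GR}. The
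simplifications made here are the following.
\begin{itemize}
\item In \cite{LLW}, the energy bound in Theorem \ref{thm:lip} rests on weak*
convergence to the variation measure, an exhaustion by sets with
$\|Du\|$-negligible boundaries, and an induction over successive gluings. We
replace these by Fatou's lemma for series and one use of the product rule. The
estimate over layers near the boundary is replaced by a single weight, for which
the required inequality holds by definition.
\item For Theorem \ref{thm:q} we borrow the slicing of the range from
\cite[Theorem 3.8]{LLW}. The errors add up in a weighted norm, so no second
gluing is needed.
\item In \cite{LLW}, Theorem \ref{thm:sbv} is deduced from the approximation
theorems of \cite{L1,L2}, which depend on potential theory in quasiopen sets.
Those theorems avoid creating new jumps, which Theorem \ref{thm:sbv} does not
require. We instead round the error left by Theorem \ref{thm:lip} to a grid that
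becomes finer near the boundary. Choosing the rounding levels by the coarea
formula is a standard device; see for instance \cite[Section 3]{CKR}.
\end{itemize}

The last theorem concerns Haj\l asz-Sobolev functions and is independent of the
others. Since $\|u\|_{\BV(\Om)}\le\|u\|_{N^{1,1}(\Om)}$, it contains
\cite[Theorems 1.6 and 1.7]{LLW}. Here $\lambda$ is the dilation constant in the
Poincar\'e inequality.

\begin{theorem}\label{thm:haj}
Let $\Om\ne X$ and $c_H:=1/(50\lambda)$. For every $u\in\BV(\Om)$ there is
$v\in\liploc(\Om)$ with $\|v\|_{M^{1,1}_{c_H}(\Om)}\lesssim\|u\|_{\BV(\Om)}$ and
with the following properties.
\begin{enumerate}
\item[(a)] If $\Om$ is a uniform domain, then
$\|v\|_{M^{1,1}(\Om)}\lesssim\|u\|_{\BV(\Om)}$.
\item[(b)] Under the measure doubling condition, $Tv(x)=Tu(x)$ at every
$x\in\partial\Om$ where $Tu(x)$ exists.
\item[(c)] Under the measure density condition, $T(v-u)(x)=0$ for $\cH$-a.e.\
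$x\in\partial\Om$.
\end{enumerate}
\end{theorem}

Here $v$ is the discrete convolution used in \cite{LS,LLW}, and the local bound
and parts (b) and (c) follow those papers. The simplification is in (a). The
proof in \cite{LLW}, modeled on \cite{KS}, uses chains of balls, a Poincar\'e
inequality with exponent below $1$, and the maximal theorem. We write down a
Haj\l asz gradient directly, by enlarging the Whitney balls as one does to bound
a nontangential maximal function.

Section \ref{sec:prelim} collects the standard facts that we use. Theorems
\ref{thm:lip}, \ref{thm:q}, \ref{thm:sbv} and Corollary \ref{cor:trace} are proved
in Section \ref{sec:bv}, and Theorem \ref{thm:haj} in Section \ref{sec:haj}.

\section{Preliminaries}\label{sec:prelim}

The measure $\mu$ is Borel regular, and
$0<\mu(B(x,2r))\le C_d\,\mu(B(x,r))<\infty$ for all open balls. We fix $s>1$ with
$s\ge\log_2C_d$. Since $X$ is complete, its closed bounded subsets are compact.
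For $B=B(x,r)$ we write $aB:=B(x,ar)$, and $u_B:=\fint_Bu\,d\mu$ is the mean
value. The constants implicit in $\lesssim$ depend only on the constants in the
hypotheses on $X$ and $\Om$.

A Borel function $g\ge0$ is an upper gradient of $u$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve
$\gamma$, where $x,y$ are its end points. It is a $1$-weak upper gradient if this
holds outside a curve family of $1$-modulus zero. The minimal $1$-weak upper
gradient is denoted by $g_u$, and $N^{1,1}(\Om)$ is normed by
$\|u\|_{L^1(\Om)}+\|g_u\|_{L^1(\Om)}$. The function $g_u$ is determined locally,
does not increase under truncation of $u$, and satisfies $g_{u+v}\le g_u+g_v$ and
$g_{uv}\le|u|g_v+|v|g_u$ a.e.; see \cite[Chapters 1 and 2]{BB}. The Poincar\'e
inequality that we assume reads
\[
\fint_B|u-u_B|\,d\mu\le C_P\,r\fint_{\lambda B}g\,d\mu
\]
for all balls $B=B(x,r)$, all $u\in L^1_{\loc}(X)$, and all upper gradients $g$
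of $u$, with fixed $C_P>0$ and $\lambda\ge1$.

The total variation of $u\in L^1_{\loc}(\Om)$ is
\[
\|Du\|(\Om):=\inf\Big\{\liminf_{i\to\infty}\int_\Om g_{u_i}\,d\mu:\
u_i\in\liploc(\Om),\ u_i\to u\text{ in }L^1_{\loc}(\Om)\Big\}.
\]
Allowing $u_i\in N^{1,1}_{\loc}(\Om)$, as in \cite{LLW}, gives the same number,
because locally Lipschitz functions are dense in that class
\cite[Theorem 5.47]{BB}. An admissible sequence with
$\int_\Om g_{u_i}\,d\mu\to\|Du\|(\Om)$ will be called a \emph{recovery sequence}.
The space $\BV(\Om)$ is normed by $\|u\|_{L^1(\Om)}+\|Du\|(\Om)$. The total
variation is subadditive in $u$ and lower semicontinuous in $L^1_{\loc}$, and it
extends from open sets to an outer regular Borel measure \cite[Theorem 3.4]{M}.
The Sobolev-Poincar\'e inequality \cite[Theorem 4.21]{BB}, applied to a recovery
sequence, gives
\begin{equation}\label{eq:SP}
\Big(\fint_B|u-u_B|^{s/(s-1)}\,d\mu\Big)^{(s-1)/s}
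\lesssim r\,\frac{\|Du\|(2\lambda B)}{\mu(B)}
\quad\text{if }B=B(x,r),\ 2\lambda B\Subset\Om .
\end{equation}
Nothing further is needed for Theorem \ref{thm:lip}.

The codimension $1$ Hausdorff measure is $\cH(A):=\lim_{R\to0^+}\cH_R(A)$, where
$\cH_R(A)$ is the infimum of $\sum_i\mu(B(x_i,r_i))/r_i$ over countable covers of
$A$ by balls with $r_i\le R$. Write $P(E,\cdot):=\|D\chi_E\|$, and let
$\partial^*E$ be the set where both $E$ and its complement have positive upper
density. The coarea formula \cite[Proposition 4.2]{M} states that
\begin{equation}\label{eq:coarea}
\|Du\|(A)=\int_{\R}P(\{u>t\},A)\,dt
\end{equation}
for $u\in L^1_{\loc}(\Om)$ and open $A\subset\Om$, and for Borel $A\subset\Om$ if
$u\in\BV(\Om)$. By \cite[Theorems 5.3 and 5.4]{A} and \cite[Theorem 4.6]{AMP},
there is $\alpha=\alpha(C_d,C_P,\lambda)\in(0,1]$ such that if $P(E,\Om)<\infty$,
then
\begin{equation}\label{eq:perimeter}
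\alpha\,\cH(A\cap\partial^*E)\le P(E,A)\le C_d\,\cH(A\cap\partial^*E)
\quad\text{for Borel }A\subset\Om .
\end{equation}

The jump set $S_u$ consists of the points of $\Om$ where the approximate lower
limit of $u$ is smaller than the approximate upper limit. For $u\in\BV(\Om)$, the
part of $\|Du\|$ singular to $\mu$ splits into a jump part, which has a strictly
positive density with respect to $\cH|_{S_u}$, and a Cantor part, which vanishes
on sets of finite $\cH$-measure \cite[Theorem 5.3]{AMP}. The class $\SBV(\Om)$
consists of the BV functions with zero Cantor part. Thus for $u\in\BV(\Om)$ and a
Borel set $N$ with $\cH(N)<\infty$,
\begin{equation}\label{eq:criterion}
\|Du\|\ll\mu\text{ on }\Om\setminus N
\quad\Longrightarrow\quad
u\in\SBV(\Om)\ \text{ and }\ \cH(S_u\setminus N)=0 .
\end{equation}

The remaining definitions concern Theorem \ref{thm:haj} only. Put
$\rho(x):=\dist(x,X\setminus\Om)$. The norm of $M^{1,1}(\Om)$ is
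$\|u\|_{L^1(\Om)}+\inf\|G\|_{L^1(\Om)}$, the infimum being over all $G\ge0$ with
\[
|u(x)-u(y)|\le d(x,y)\,(G(x)+G(y))
\]
for all $x,y\in\Om$ outside a null set. For $M^{1,1}_{c_H}(\Om)$ this is required
only when $d(x,y)\le c_H\min\{\rho(x),\rho(y)\}$. The \emph{measure density
condition} says that $\mu(B(x,r))\lesssim\mu(B(x,r)\cap\Om)$ for
$x\in\overline\Om$ and $0<r<\diam\Om$. The \emph{measure doubling condition} says
that $\mu(B(x,2r)\cap\Om)\lesssim\mu(B(x,r)\cap\Om)$ for $x\in\overline\Om$ and
$r>0$. Finally, $\Om$ is \emph{uniform} if for some $c_U\in(0,1]$, any two points
$x,y\in\Om$ are joined by a unit speed curve $\gamma\colon[0,\ell]\to\Om$ with
$\ell\le d(x,y)/c_U$ and $\rho(\gamma(t))\ge c_U\min\{t,\ell-t\}$.

\section{Boundary values in $\BV(\Om)$ and $N^{1,1}(\Om)$}\label{sec:bv}

We begin by encoding the geometry of $\partial\Om$ in a weight.

\begin{lemma}\label{lem:weight}
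There is a locally bounded Borel function $W\ge1$ on $\Om$ such that
\[
\fint_{B(x,r)\cap\Om}|f|\,d\mu\le r\int_\Om|f|\,W\,d\mu
\]
for all measurable $f$, all $x\in\partial\Om$, and all $0<r\le1$.
\end{lemma}

\begin{proof}
We may assume $\partial\Om\neq\emptyset$. The lower semicontinuous function
\[
W:=1+\sup_{x\in\partial\Om,\ 0<r\le1}\ \frac{\chi_{B(x,r)}}{r\,\mu(B(x,r)\cap\Om)}
\]
satisfies the inequality by definition. Let $K\subset\Om$ be compact and put
$\delta:=\dist(K,\partial\Om)>0$. Cover the compact set
$\{x\in\partial\Om:\dist(x,K)\le1\}$ by finitely many balls $B(z_i,\delta/2)$ with
$z_i\in\partial\Om$. If a ball in the supremum meets $K$, then its radius exceeds
$\delta$, and so it contains some $B(z_i,\delta/2)$. The corresponding denominator
is therefore at least $\delta\min_i\mu(B(z_i,\delta/2)\cap\Om)>0$. Hence $W$ is
bounded on $K$.
\end{proof}

Fix a locally finite partition of unity $(\varphi_j)_{j\ge1}$ on $\Om$ by
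nonnegative Lipschitz functions with compact supports $K_j\subset\Om$. We take
each $g_{\varphi_j}$ bounded and zero outside $K_j$. If $(u_i)$ is a recovery
sequence for $u$, then Fatou's lemma for series gives
\begin{equation}\label{eq:fatou}
\sum_j\liminf_{i\to\infty}\int_\Om\varphi_j\,g_{u_i}\,d\mu
\le\liminf_{i\to\infty}\int_\Om g_{u_i}\,d\mu=\|Du\|(\Om).
\end{equation}
This allows us to choose an approximation on each $K_j$ independently of the
others.

\begin{proposition}\label{prop:weighted}
Let $1\le q<\infty$, let $W\ge1$ be a locally bounded Borel function on $\Om$,
and write
\[
\|f\|_*:=\|f\|_{L^1(\Om,\,W d\mu)}+\|f\|_{L^q(\Om,\,W d\mu)} .
\]
If $u\in L^q_{\loc}(\Om)$, $\|Du\|(\Om)<\infty$, and $\eps>0$, then there is
$v\in\liploc(\Om)$ with
\begin{equation}\label{eq:weighted}
\|v-u\|_*<\eps\qquad\text{and}\qquad\int_\Om g_v\,d\mu<\|Du\|(\Om)+\eps .
\end{equation}
\end{proposition}

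\begin{proof}
Take a recovery sequence $(u_i)$, and let $a_j$ be the $j$th term of the series
in \eqref{eq:fatou}. Denote truncation at the levels $\pm M$ by a superscript
$M$. Fix $j$. In $L^q(K_j)$ we have $u^M\to u$ as $M\to\infty$, and
$u_i^M\to u^M$ as $i\to\infty$. Also $g_{u_i^M}\le g_{u_i}$, and both $W$ and
$g_{\varphi_j}$ are bounded on $K_j$. Choose first $M$ large, and then $i$ large
along a subsequence realizing $a_j$. Then $v_j:=u_i^M$ satisfies
\begin{equation}\label{eq:choice}
\|\varphi_j(v_j-u)\|_*<2^{-j}\eps,\qquad
\int_\Om\big(\varphi_j\,g_{v_j}+|v_j-u|\,g_{\varphi_j}\big)\,d\mu<a_j+2^{-j}\eps .
\end{equation}

The function $v:=\sum_j\varphi_jv_j$ is locally Lipschitz, and $\|v-u\|_*<\eps$
because $v-u=\sum_j\varphi_j(v_j-u)$. For a constant $c$, the product rule
applied to $v-c=\sum_j\varphi_j(v_j-c)$ gives
\[
g_v\le\sum_j\big(\varphi_j\,g_{v_j}+|v_j-c|\,g_{\varphi_j}\big)\quad\text{a.e.}
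\]
At almost every $x$ this holds for all rational $c$ at once. Only finitely many
terms are nonzero at $x$, so by continuity it holds there for $c=u(x)$. Now
integrate and use \eqref{eq:choice} and \eqref{eq:fatou}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
By \eqref{eq:SP} we have $u\in L^q_{\loc}(\Om)$. Apply Proposition
\ref{prop:weighted} with the weight of Lemma \ref{lem:weight}. Then
\eqref{eq:interior} holds since $W\ge1$, and \eqref{eq:boundary} follows from the
lemma with $f=|v-u|^q$.
\end{proof}

For larger $q$, the function $u$ need not lie in $L^q_{\loc}(\Om)$, and so we cut
it into bounded slices.

\begin{proof}[Proof of Theorem \ref{thm:q}]
As above, it suffices to find $v\in N^{1,1}_{\loc}(\Om)$ satisfying
\eqref{eq:weighted} with the weight of Lemma \ref{lem:weight}. For $k\in\Z$ let
$u_k(x):=\int_0^{u(x)}\chi_{(k,k+1)}(t)\,dt$. These functions are bounded, and
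\[
\sum_ku_k=u,\qquad\sum_k|u_k|=|u|,\qquad\sum_k\|Du_k\|(\Om)=\|Du\|(\Om),
\]
the last by \eqref{eq:coarea}. Apply Proposition \ref{prop:weighted} to each
$u_k$, with errors $\eps_k>0$ of sum $\eps$, to obtain $v_k$. Then
$\sum_k|v_k|\in L^1_{\loc}(\Om)$. Set $v:=\sum_kv_k$ where the series converges
absolutely, and $v:=0$ on the remaining null set. Then $\|v-u\|_*<\eps$, and
$g:=\sum_kg_{v_k}$ has integral less than $\|Du\|(\Om)+\eps$.

Outside a family of $1$-modulus zero, a curve $\gamma$ contains a point of
absolute convergence, satisfies $\int_\gamma g\,ds<\infty$, and satisfies
$\operatorname{osc}_\gamma v_k\le\int_\gamma g_{v_k}\,ds$ for all $k$. On such a
curve the series converges absolutely at every point, and
$\operatorname{osc}_\gamma v\le\int_\gamma g\,ds$. Thus $g$ is a $1$-weak upper
gradient of $v$.
\end{proof}

For Theorem \ref{thm:sbv} we round a function to multiples of $\delta$, choosing
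the rounding threshold by averaging.

\begin{lemma}\label{lem:round}
Let $f\in\BV(\Om)$ and $\delta>0$. There are a function $h$, vanishing wherever
$f$ does, and a Borel set $N\subset\Om$ such that $|h-f|\le\delta$ and
\[
\|h\|_{\BV(\Om)}\le\|f\|_{\BV(\Om)},\qquad
\|Dh\|(\Om\setminus N)=0,\qquad
\cH(N)\le\frac{\|f\|_{\BV(\Om)}}{\alpha\delta}.
\]
\end{lemma}

\begin{proof}
For $0<t<1$ put $h_t:=\delta\lceil f/\delta-t\rceil$. Then $|h_t-f|\le\delta$.
Moreover $h_t\ge0$ where $f\ge0$, $h_t\le0$ where $f\le0$, and
$\int_0^1h_t\,dt=f$. Hence $\int_0^1|h_t|\,dt=|f|$. For $k\in\Z$ and
$k\delta\le\tau<(k+1)\delta$ we have $\{h_t>\tau\}=\{f>(k+t)\delta\}$, so
\eqref{eq:coarea} gives
\begin{equation}\label{eq:levels}
\|Dh_t\|(A)=\delta\sum_{k\in\Z}P(\{f>(k+t)\delta\},A)
\end{equation}
for $A=\Om$. Integrating in $t$ and using \eqref{eq:coarea} for $f$, we obtain
\[
\int_0^1\|h_t\|_{\BV(\Om)}\,dt=\|f\|_{\BV(\Om)} .
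\]
Choose $t$ with $\|h_t\|_{\BV(\Om)}\le\|f\|_{\BV(\Om)}$, and set $h:=h_t$ and
$N:=\Om\cap\bigcup_k\partial^*\{f>(k+t)\delta\}$. For this $t$,
\eqref{eq:levels} holds for all Borel $A\subset\Om$. By \eqref{eq:perimeter} it
yields $\|Dh\|(\Om\setminus N)=0$ and $\alpha\delta\,\cH(N)\le\|Dh\|(\Om)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sbv}]
Let $w\in N^{1,1}(\Om)$ be the approximation of $u$ given by Proposition
\ref{prop:weighted} with $q=1$, weight $W:=1+\sum_jg_{\varphi_j}$, and error
$\eps/2$. Put $f:=u-w\in\BV(\Om)$ and take a recovery sequence $(f_i)$ for $f$.
Since $\varphi_jf_i\to\varphi_jf$ in $L^1(\Om)$, the product rule gives
\[
\|D(\varphi_jf)\|(\Om)\le\liminf_{i\to\infty}\int_\Om\varphi_j\,g_{f_i}\,d\mu
+\int_\Om|f|\,g_{\varphi_j}\,d\mu .
\]
By \eqref{eq:fatou},
$\sum_j\|\varphi_jf\|_{\BV(\Om)}\le\|Df\|(\Om)+\int_\Om|f|\,W\,d\mu<\infty$.
Grouping the terms $\varphi_jf$ into finite consecutive blocks, we can therefore
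write $f=\sum_{k\ge0}F_k$, where each $F_k$ has compact support in $\Om$ and
\[
\|F_k\|_{\BV(\Om)}<4^{-k}\alpha\eps\qquad\text{for }k\ge1 .
\]
For $k\ge1$, apply Lemma \ref{lem:round} to $F_k$ with $\delta=2^{-k}$ to obtain
$h_k$ and $N_k$. Define
\[
v:=w+\sum_{k\ge1}h_k,\qquad N:=\bigcup_{k\ge1}N_k .
\]
Then $\|v-w\|_{\BV(\Om)}<\eps/2$, which gives the bounds on $\|v-u\|_{L^1(\Om)}$
and $\|Dv\|(\Om)$. Also $\cH(N)<\sum_{k\ge1}2^{-k}\eps=\eps$. Subadditivity and
lower semicontinuity give
\[
\|Dv\|(A)\le\int_Ag_w\,d\mu+\sum_{k\ge1}\|Dh_k\|(A)
\]
for open, and hence for Borel, sets $A\subset\Om$. So $\|Dv\|\ll\mu$ on
$\Om\setminus N$, and \eqref{eq:criterion} shows that $v\in\SBV(\Om)$ and
$\cH(S_v)<\eps$.

Finally, $u-v=F_0+\sum_{k\ge1}(F_k-h_k)$. Given $n$, the functions
$F_0,\dots,F_n$, and with them $h_1,\dots,h_n$, vanish on $\Om\setminus\Om(r)$ for
all small $r$. On that set $|u-v|\le\sum_{k>n}2^{-k}=2^{-n}$.
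\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trace}]
The inclusion $N^{1,1}(\Om)\subset\BV(\Om)$ is bounded. Conversely, for nonzero
$u\in\BV(\Om)$, Theorem \ref{thm:lip} with $\eps=\|u\|_{\BV(\Om)}/2$ gives $v$
with $\|v\|_{N^{1,1}(\Om)}\le2\|u\|_{\BV(\Om)}$. By \eqref{eq:boundary} and
H\"older's inequality, $Tu$ and $Tv$ exist at the same points and agree there.
Hence $T$ is defined and bounded on one of the two spaces exactly when it is on
the other, and the ranges coincide.
\end{proof}

\section{Boundary values in $M^{1,1}(\Om)$}\label{sec:haj}

Let $\Om\ne X$. We use a Whitney covering of $\Om$ by balls $B_j=B(x_j,r_j)$ with
$r_j=\rho(x_j)/(100\lambda)$. Each ball $20\lambda B_j$ meets a bounded number of
the balls $20\lambda B_k$, and $r_k\le2r_j$ when the two meet. There is a
partition of unity $(\psi_j)$ on $\Om$ in which $\psi_j$ is $C/r_j$-Lipschitz and
vanishes outside $2B_j$; see \cite[Section 4.1]{HKST}.

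\begin{proof}[Proof of Theorem \ref{thm:haj}]
Set
\[
v:=\sum_ju_{B_j}\psi_j,\qquad m_j:=\frac{\|Du\|(20\lambda B_j)}{\mu(B_j)} .
\]
Doubling and bounded overlap give $\|v\|_{L^1(\Om)}\lesssim\|u\|_{L^1(\Om)}$. If
$2B_k$ meets $4B_j$, then $r_j/2\le r_k\le2r_j$ and $B_k\subset10B_j$, so
$|u_{B_k}-u_{10B_j}|\lesssim r_jm_j$ by \eqref{eq:SP}. On $4B_j$ the sum
$v-u_{10B_j}=\sum_k(u_{B_k}-u_{10B_j})\psi_k$ has a bounded number of nonzero
terms. Using \eqref{eq:SP} once more, we conclude that
\begin{equation}\label{eq:whitney}
v\text{ is }C_1m_j\text{-Lipschitz on }4B_j,\qquad
\int_{B_j}|v-u|\,d\mu\lesssim r_j\,\|Du\|(20\lambda B_j),
\end{equation}
with $C_1=C_1(C_d,C_P,\lambda)$. For $A\ge1$ define
\[
G_A:=C_1\sum_jm_j\,\chi_{AB_j}.
\]
By doubling and bounded overlap, $\|G_A\|_{L^1(\Om)}\lesssim A^s\|Du\|(\Om)$.

On $B_j$ we have $\rho\le101\lambda r_j$. So if $x\in B_j$ and
$d(x,y)\le c_H\rho(x)$, then $y\in4B_j$, and $|v(x)-v(y)|\le d(x,y)\,G_1(x)$. This
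proves the bound in $M^{1,1}_{c_H}(\Om)$.

\smallskip
(a) Let $A:=1+101\lambda/c_U$, and let $\gamma\colon[0,\ell]\to\Om$ be a uniform
curve from $x$ to $y$. If $t\le\ell/2$ and $\gamma(t)\in B_j$, then
\[
d(x,\gamma(t))\le t\le\rho(\gamma(t))/c_U\le(A-1)r_j .
\]
Hence $x\in AB_j$, and so $C_1m_j\le G_A(x)$. By \eqref{eq:whitney},
$v\circ\gamma$ is locally, and thus globally, $G_A(x)$-Lipschitz on $[0,\ell/2]$.
Likewise it is $G_A(y)$-Lipschitz on $[\ell/2,\ell]$. Therefore
\[
|v(x)-v(y)|\le\frac{d(x,y)}{2c_U}\,\big(G_A(x)+G_A(y)\big).
\]

(b) Let $x\in\partial\Om$. If $2B_j$ meets $B(x,r)$, then
$100\lambda r_j<r+2r_j$. Thus $98\lambda r_j<r$ and
$20\lambda B_j\subset B(x,2r)\cap\Om$. Summing over these $j$, we get for every
$a\in\R$
\[
\int_{B(x,r)\cap\Om}|v-a|\,d\mu\le\sum_j\mu(2B_j)\fint_{B_j}|u-a|\,d\mu
\lesssim\int_{B(x,2r)\cap\Om}|u-a|\,d\mu .
\]
Take $a=Tu(x)$ and use the measure doubling condition.

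\smallskip
(c) Put $\Theta(x,r):=r\,\|Du\|(B(x,r)\cap\Om)/\mu(B(x,r))$. Summing the second
estimate of \eqref{eq:whitney} over the same $j$ and using the measure density
condition, we get for small $r$
\[
\fint_{B(x,r)\cap\Om}|v-u|\,d\mu\lesssim\Theta(x,2r).
\]
It remains to show that
$E_\tau:=\{x\in\partial\Om:\limsup_{r\to0^+}\Theta(x,r)>\tau\}$ is $\cH$-null for
each $\tau>0$. Given $R>0$, the $5$-covering lemma provides disjoint balls
$B(z_i,t_i)$ with $z_i\in E_\tau$, $t_i\le R$, and $\Theta(z_i,t_i)>\tau$, such
that the balls $B(z_i,5t_i)$ cover $E_\tau$. Hence
\[
\cH_{5R}(E_\tau)\lesssim\sum_i\frac{\mu(B(z_i,t_i))}{t_i}
\le\frac1\tau\,\|Du\|(\Om\setminus\Om(R)).
\]
The right side tends to $0$ as $R\to0^+$, since $\|Du\|$ is a finite measure on
$\Om$.
\end{proof}

\end{document}
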